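\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{namedthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Ain}{\texorpdfstring{A$_{\infty}$}{A-infinity}}
\newcommand{\aCat}{\mathrm{A}_{\infty}\mathrm{Cat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\Bc}{\mathrm{B}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\cu}{\mathrm{cu}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
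\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}

\title[Tensor product of \Ain-categories: the optimal relation]{Tensor product of \Ain-categories:\\ the optimal homotopy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ornaghi proved that \Ain-categories, with \Ain-functors taken up to homotopy, form a symmetric monoidal category. We show that it is enough to divide by the homotopies whose linear component vanishes, and that this is optimal: these homotopies form exactly the congruence generated by the interchange law. Moreover, we prove that the category of \Ain-categories itself has no closed monoidal structure with unit the (non-zero) base ring, whatever the product. The results hold over any commutative ring, for non unital, unital and strictly unital \Ain-categories.
\end{abstract}

\maketitle
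\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring. The tensor product of an \Ain-category $\A$ with a DG-category $\D$ is the DG-quiver $|\A|\otimes|\D|$ with the operations
\begin{align}\label{mixedcat}
m^n(a_1\otimes d_1,\dots,a_n\otimes d_n)=\pm\, m^n(a_1,\dots,a_n)\otimes d_1\cdots d_n\qquad(n\ge2).
\end{align}
An \Ain-functor $F$ can be tensored with a DG-functor $g$ by the same rule:
\begin{align}\label{mixedfun}
(F\otimes g)^n(a_1\otimes d_1,\dots,a_n\otimes d_n)=\pm\, F^n(a_1,\dots,a_n)\otimes g(d_1\cdots d_n).
\end{align}
There are analogous formulas with the DG factor on the left. We call all of these the \emph{usual products}, see \cite{GZ}, \cite[Appendix C]{BLM} and \cite[Proposition 3.8]{Amo}. They are strictly functorial. However, two \Ain-functors $F$ and $G$ between DG-categories need not satisfy the \emph{interchange law}
\begin{align}\label{interchange}
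(F\otimes\Id)\cdot(\Id\otimes G)=(\Id\otimes G)\cdot(F\otimes\Id).
\end{align}
So a monoidal structure extending the usual products can exist only after some \Ain-functors have been identified.

The subject has a long history. An \Ain-structure on the tensor product of two \Ain-algebras was found by Saneblidze and Umble \cite{SU}, and again by Markl and Shnider \cite{MS}, from a diagonal of the associahedra. Markl and Shnider proved that no diagonal is coassociative, and they asked whether \Ain-morphisms could nevertheless provide a monoidal category. Associativity up to isomorphism is proved in \cite{LOT}. Laplante-Anfossi and Mazuir \cite{LAM} showed that no universal formula for the tensor product of \Ain-morphisms respects composition, although such formulas do so up to homotopy.

A second approach, which goes back to Kontsevich and Soibelman \cite{KS} and to Amorim \cite{Amo}, replaces the factors by DG models. Following it, Ornaghi \cite{Orn} proved that the category $\aCat/_\sim$ of \Ain-categories and homotopy classes of \Ain-functors is symmetric monoidal. He also proved that, in the unital case, the further quotient by natural isomorphism $\approx$ is closed.

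In this paper we determine exactly which identifications are needed for the monoidal structure. We also show that no change of product gives a closed monoidal structure without identifications.

\subsection{Statement of the results}
We write $\aCat^\star$ for the category of small $\mathbb Z$-graded \Ain-categories over $R$ and \Ain-functors. The symbol $\star$ stands for non unital ($\nun$), cohomologically unital ($\cu$), unital ($\un$) or strictly unital ($\su$).

A homotopy between two \Ain-functors has components $T^1,T^2,\dots$. We write $F\sim_1G$ if there is a homotopy from $F$ to $G$ with $T^1=0$. In this case $F$ and $G$ induce the same map of DG-quivers, $|F|=|G|$. The relation $\sim_1$ is strictly finer than $\sim$, even among functors with the same linear part (Example \ref{finer}).

\begin{namedthm}[\ref{monoidal}]
Let $\star\in\{\nun,\un,\su\}$. The category $(\aCat^\star/_{\sim_1},\otimes,R)$ is symmetric monoidal. Its tensor product extends the usual products, and the forgetful functor to DG-quivers is strict symmetric monoidal.
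\end{namedthm}

Passing to the quotient by $\sim$ gives back the monoidal theorem of \cite{Orn}, see Remark \ref{compare}. No flatness is assumed, and strict units need not split. The next result says that Theorem \ref{monoidal} cannot be improved. By a \emph{congruence} we mean an equivalence relation on parallel morphisms which is compatible with composition.

\begin{namedthm}[\ref{optimal}]
Let $\star\in\{\nun,\un,\su\}$. The congruence on $\aCat^\star$ generated by the interchange law (\ref{interchange}) is $\sim_1$. Hence $\sim_1$ is contained in every congruence modulo which the usual products extend to a bifunctor.
\end{namedthm}

Thus (\ref{interchange}) is the only obstruction. Once it is imposed, functoriality, associativity, symmetry and all the coherence conditions follow.

The strongest possible form of the results of \cite{Orn} would be a closed symmetric monoidal structure on $\aCat^\star$ itself. Theorem \ref{optimal} and the obstructions of \cite{MS,LAM} do not exclude it, since one could use a different product, with larger complexes of morphisms or more objects. We prove that it does not exist.

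\begin{namedthm}[\ref{notclosed}]
Let $R\neq0$ and $\star\in\{\nun,\cu,\un,\su\}$. Let $\boxtimes$ be any monoidal structure on $\aCat^\star$ whose unit has $R$ as a retract. Then there is a $\B$ such that $-\boxtimes\B$ has no right adjoint.
\end{namedthm}

The hypothesis holds for every unit which is weakly equivalent to $R$. So the closed structure of $\aCat^{\un}/_\approx$ is not induced by a closed structure on $\aCat^{\un}$.

We leave one question open: whether $\aCat^\star$ has a \emph{non-closed} monoidal structure which agrees with $\otimes$ only up to homotopy. By Theorem \ref{optimal}, such a structure could not extend the usual products.

\subsection*{Recent related works}
On objects, our tensor product follows the construction of \cite{Orn}. It uses the rectification functor of Canonaco, Ornaghi and Stellari \cite{COS}. The lifting arguments of Section \ref{background} are variants of the obstruction theory of Lef\`evre-Hasegawa \cite{LH}.

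\Ain-categories are known to form a closed multicategory \cite{BLM}. Their $\infty$-categories are studied in \cite{COS,Tan,Joy}, and Tanaka \cite{Tan} treats the closed monoidal structure at that level. Our results concern the ordinary category and its quotients.

The proof of Theorem \ref{optimal} uses noncommutative differential forms as in \cite{CQ}. The proof of Theorem \ref{notclosed} uses the fact that additive noncommutative polynomials are linear. This idea is familiar from the work of Bergman and Hausknecht \cite{BH} on representable functors of associative rings.

\section{Background}\label{background}

By \emph{functor} we mean a morphism of $\aCat^\star$. Morphisms inside an \Ain-category are written from left to right. Signs $\pm$ depend only on the degrees of the entries.

An \Ain-category is unital if it is cohomologically unital, and left and right multiplication by representatives of the units are chain homotopic to the identity \cite{Lyu}. If a non unital functor is bijective on objects and its linear part consists of homotopy equivalences, then its source is (cohomologically) unital if and only if its target is. For $\star\in\{\un,\cu\}$ a functor is only required to preserve the units in cohomology, which is a condition on $|F|$. So in these two cases we perform all constructions in $\aCat^{\nun}$, and unitality is read off from the linear parts.

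A functor $F$ is an isomorphism if and only if $|F|$ is. The product $\X\times\Y$ has pairs as objects and direct sums as complexes of morphisms.

\subsection{Construction of \Ain-functors}
Let $\Bc\A=\bigoplus_{n\ge1}\A[1]^{\otimes n}$ be the bar construction, with differential $b$. It is spanned by the composable words $a_1|\cdots|a_n$. If $\star=\su$, a map defined on words is \emph{normalized} if it vanishes on every word containing a unit. In the other cases every map is called normalized.

A \emph{prefunctor} $F:\A\to\X$ consists of a map on objects and of degree zero maps $F^n:\A[1]^{\otimes n}\to\X[1]$. If $\star=\su$, we ask that $F^1$ preserves the units and that $F^n$ is normalized for $n\ge2$. Let $\hat F:\Bc\A\to\Bc\X$ be the associated cofunctor, and let $\Theta^n(F):\A[1]^{\otimes n}\to\X[1]$ be the components of the coderivation $b\hat F-\hat Fb$. Then $F$ is a functor if and only if all $\Theta^n(F)$ vanish. Denoting by $\partial$ the differential induced by $m^1$, we have the following standard facts.
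\begin{itemize}
\item[D1.] $\Theta^n(F)$ is normalized, and $\Theta^n(F)-\partial F^n$ depends only on $F^1,\dots,F^{n-1}$.
\item[D2.] If $\Theta^k(F)=0$ for $k<n$, then $\partial\Theta^n(F)=0$, and $\Theta^n(EF)=E^1\Theta^n(F)$ for every functor $E$.
\end{itemize}
Indeed, on a word containing a unit the non-zero terms of $\Theta^n(F)$ cancel in pairs. Property D2 is the arity $n$ part of the identities $b^2=0$ and $b\hat E=\hat Eb$, applied to $b\hat F-\hat Fb$.

\begin{lem}\label{lift}
Let $P,Q:\X\to\Y$, $S:\X\to\W$ and $G:\A\to\W$ be functors. Let $f:|\A|\to|\X|$ be a map of DG-quivers, preserving the units if $\star=\su$, with $|P|f=|Q|f$ and $|S|f=|G|$. Suppose that, for $x,x'$ in the image of $f$, the map
$$(P^1-Q^1,S^1):\X(x,x')\to\Y(Px,Px')\oplus\W(Sx,Sx')$$
has a graded section and a contractible kernel. Then there is a functor $F$ with $|F|=f$, $PF=QF$ and $SF=G$.
\end{lem}

\begin{proof}
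Let $n\ge2$, and suppose that the equations $\Theta(F)=0$, $PF=QF$ and $SF=G$ hold in arities $<n$. Using the section, choose a normalized $F^n$ such that the last two hold in arity $n$. By D2, $\Theta^n(F)$ is then a cycle with values in the kernel. Let $h$ be a contraction of the kernel. Replacing $F^n$ by $F^n-h\Theta^n(F)$ solves the first equation and preserves the other two.
\end{proof}

\begin{lem}\label{free}
Let $S:\X\to\W$ be a strict functor which is the identity on objects. Suppose that $\X=\W\oplus L\oplus L'$ as graded quivers, that $S^1$ is the projection, and that the units lie in $\W$ if $\star=\su$. Suppose also that $\pr_L\,m^1:L'\to L$ is bijective. Then a functor $F:\A\to\X$ is determined by the functor $SF$ and the normalized maps $\pr_LF^n$ ($n\geq1$), and these can be prescribed arbitrarily.
\end{lem}

\begin{proof}
Suppose that the $L'$-components have been found in arities $<n$. By D1 there is a unique normalized choice of $\pr_{L'}F^n$ for which $\pr_L\Theta^n(F)=0$. By D2, $\Theta^n(F)$ is then a cycle with values in $L'$. Hence $\pr_L\,m^1\Theta^n(F)=0$, and so $\Theta^n(F)=0$.
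\end{proof}

\subsection{Homotopies}
For a finite simplicial set $Y$, let $\X^Y$ be the product (\ref{mixedcat}) of $\X$ with the DG-algebra of normalized cochains on $Y$. A \emph{homotopy} from $F$ to $G$ is a functor $H:\A\to\X^{\Delta^1}$ with $\ev_0H=F$ and $\ev_1H=G$. Its component along the edge is a normalized map $T=(T^n):\Bc\A\to\X[1]$ of degree $-1$. This defines the usual congruence $\sim$, see \cite[(1h)]{Sei} and \cite{Orn2}.

Apply Lemma \ref{free} to $\ev_0$, with $\W$, $L$ and $L'$ given by the constant cochain, the edge and the vertex $1$. We obtain:
\begin{itemize}
\item[H.] For every functor $F$ and every normalized $T$, there is a unique homotopy which starts at $F$ and has edge component $T$.
\end{itemize}

\begin{defn}
A homotopy is \emph{flat} if $T^1=0$, that is, if $|H|$ is the constant path at $|F|$. We write $F\sim_1G$ if there is a flat homotopy from $F$ to $G$.
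\end{defn}

\begin{exmp}\label{finer}
Let $R\ne0$ and let $\A$ be the free graded algebra on a generator $u$ of degree one. Put $T^1(u^2)=u$, and let $T$ vanish on all other words in powers of $u$. The corresponding homotopy from $\Id$ ends at a functor $G$ with $G^1=\Id$ and $G^2(u,u)=\pm u$. A flat homotopy changes the second component by $\pm\partial T^2$, which is zero here. So $G\sim\Id$ and $|G|=|\Id|$, but $G\not\sim_1\Id$.
\end{exmp}

\begin{defn}
Let $E$ be a functor which is bijective on objects. It is a \emph{trivial fibration} if it is strict and each $E^1$ has a graded section and a contractible kernel. It is a \emph{trivial cofibration} if each $E^1$ is the inclusion of a direct summand, as a complex, with contractible complement.
\end{defn}

By Lemma \ref{lift} with $\Y=0$, a functor lifts along a trivial fibration, and the lift of its linear part can be prescribed.

\begin{lem}\label{congruence}
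The relation $\sim_1$ is a congruence. It is preserved by the usual product with a DG-functor.
\end{lem}

\begin{proof}
Reflexivity is clear. Two flat homotopies, from $F$ to $G$ and from $F$ to $G'$, define a functor to $\X^{\Lambda^2_0}$ with constant linear part. Lift it, with constant linear part, along the trivial fibration $\X^{\Delta^2}\to\X^{\Lambda^2_0}$. The third edge gives $G\sim_1G'$, so $\sim_1$ is an equivalence relation. If $H$ is a flat homotopy, then so are $HE$, $E^{\Delta^1}H$ and $H\otimes g$. For the last one we use $\X^{\Delta^1}\otimes\D\cong(\X\otimes\D)^{\Delta^1}$.
\end{proof}

\begin{lem}\label{cancel}
\leavevmode
\begin{itemize}
\item[1.] Every trivial cofibration has a left inverse.
\item[2.] Let $E:\X\to\Y$ be a trivial cofibration or a trivial fibration. Let $f:|\A|\to|\X|$ be a map of DG-quivers, preserving the units if $\star=\su$. For every functor $G:\A\to\Y$ with $|G|=|E|f$ there is a functor $F$, unique up to $\sim_1$, with $|F|=f$ and $EF\sim_1G$.
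\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be a trivial cofibration. Let $p:|\Y|\to|\X|$ be the projection, and let $h$ be a contraction of the complement, extended by zero. The map $p$ and the chain homotopy $h$ between $E^1p$ and $\Id$ define a map of DG-quivers $|\Y|\to|\X\times\Y^{\Delta^1}|$, which preserves strict units. We apply Lemma \ref{lift} to it with
$$P=E\,\pr_1,\qquad Q=\ev_0\,\pr_2,\qquad S=\ev_1\,\pr_2,\qquad G=\Id_\Y.$$
The kernel in question is a shift of the cone of $E^1$, so it is contractible. We get a functor $r$ with $|r|=p$, and a homotopy from $Er$ to $\Id$ with $T^1=\pm h$.

The functor $rE$ is invertible, and $(rE)^{-1}r$ is a left inverse of $E$. This proves 1.\ and the uniqueness in 2. For the existence take $F=rG$. The induced homotopy from $EF$ to $G$ is flat because $hE^1=0$.

Now let $E$ be a trivial fibration. The existence is Lemma \ref{lift}. Suppose $|F|=|F'|=f$, and let $H$ be a flat homotopy from $EF$ to $EF'$. Lift $(F,H,F')$, with constant linear part, along the trivial fibration $\X^{\Delta^1}\to\X\times_\Y\Y^{\Delta^1}\times_\Y\X$. This gives $F\sim_1F'$.
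\end{proof}

\section{Homological Perturbation Theory and Main Construction}

In this section and in the next two, $\star\in\{\nun,\un,\su\}$.

\subsection{Rectification}
The inclusion of DG-categories and DG-functors in $\aCat^\star$ has a left adjoint $U$, see \cite{COS}. For $\star\neq\su$, the category $U\A$ is the cobar construction of $\Bc\A$. It is generated by symbols $[a_1|\cdots|a_n]$, with
\begin{align}\label{cobar}
d[a_1|\cdots|a_n]=\sum_{0<i<n}\pm[a_1|\cdots|a_i]\,[a_{i+1}|\cdots|a_n]+\sum\pm[a_1|\cdots|m^k(\cdots)|\cdots|a_n].
\end{align}
For $\star=\su$ we also adjoin identities, set $[e_x]=1_x$, and set to zero the symbols of length at least two which contain a unit. The unit of the adjunction is $\alpha:\A\to U\A$, with $\alpha^n(a_1|\cdots|a_n)=[a_1|\cdots|a_n]$. A functor $\varphi$ from $\A$ to a DG-category is $\tilde\varphi\alpha$ for a unique DG-functor $\tilde\varphi$. We denote the counit by $\varepsilon$.

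The homotopical properties of $\alpha$ are studied in \cite{COS,Orn}. We give a proof of the precise form that we need. It is modelled on the description of the tensor algebra by even forms in \cite{CQ}.

\begin{lem}
The functor $\alpha$ is a trivial cofibration, and $\varepsilon$ is a trivial fibration.
\end{lem}

\begin{proof}
Since $\varepsilon\alpha=\Id$, it suffices to treat $\alpha$. By adjoining strict units to $\A$ we may assume $\star=\su$.

Let $\bar\A$ be the quotient of $\A$ by the span of the units. Consider the graded quiver $\mathsf Q=\bigoplus_{n\ge2}(\bar\A[1]^{\otimes n})[-1]$. Let $\mathsf T$ be the free strictly unital DG-category on the contractible DG-quiver $\mathsf Q\oplus d\mathsf Q$. The DG-quiver $|\A|\otimes\mathsf T$, with the tensor product taken over the objects, is the direct sum of $|\A|$ and a contractible DG-quiver. So it is enough to prove that the chain map
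$$\theta:|\A|\otimes\mathsf T\to U\A,\qquad a\otimes w\mapsto[a]\,w$$
is bijective.

The image of $\theta$ is stable under right multiplication by $\mathsf T$. Formula (\ref{cobar}) for $d[a_1|\cdots|a_n|a]$ shows that it contains $[a_1|\cdots|a_n][a]$. Hence it is a left ideal containing the identities, and $\theta$ is surjective.

For the injectivity, regard $|\A|\otimes\mathsf T$ as a strictly unital left \Ain-module over $\A$. Let $f$ be the formal diffeomorphism of this module whose linear part is the identity, and with
$$f(a_1,\dots,a_{n-1};a_n\otimes w)=e\otimes[a_1|\cdots|a_n]w\qquad(n\ge2).$$
It is right $\mathsf T$-linear, and these components vanish if some $a_i$ is a unit. Transport along $f$ gives a second strictly unital module structure on the same complexes, that is, a DG-action of $U\A$. Evaluate the equation saying that $f$ is a morphism of modules on $(a_1,\dots,a_n;e\otimes w)$. Only two terms survive, and they give
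$$[a_1|\cdots|a_n]\cdot(e\otimes w)=\pm f(a_1,\dots,a_{n-1};a_n\otimes w)\qquad(n\ge1).$$
So $[a]\cdot(e\otimes w)=\pm a\otimes w$, and $q\cdot(e\otimes w)=\pm e\otimes qw$ for $q\in\mathsf Q$. By the Leibniz rule the last formula also holds for $q\in d\mathsf Q$. Therefore $\theta(a\otimes w)\cdot(e\otimes1)=\pm a\otimes w$, and $\theta$ is injective.
\end{proof}

\subsection{Main Construction}
We equip $|\A|\otimes|\B|$ with an \Ain-structure, denoted by $\A\otimes\B$, and with a trivial cofibration
$$\eta:\A\otimes\B\to U\A\otimes U\B,\qquad|\eta|=|\alpha|\otimes|\alpha|.$$

The map $\eta^1=\alpha^1\otimes\alpha^1$ is the inclusion of a direct summand with contractible complement. Let $p$ be the projection. Let $h$ be a contraction of the complement with $h^2=0$, extended by zero. As in \cite{Orn}, we use the transfer formulas \cite[(1.18)]{Sei}:
$$\eta^n=\pm h\lambda^n,\qquad m^n=\pm p\lambda^n,\qquad\text{where }\lambda^n=\sum_{0<k<n}\pm m^2(\eta^k\otimes\eta^{n-k})\quad(n\ge2).$$
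If $\star=\un$, then $U\A\otimes U\B$ is unital, and hence so is $\A\otimes\B$.

If $\star=\su$, then $\A\otimes\B$ and $\eta$ are strictly unital. Indeed $\lambda^2(e,x)$ and $\lambda^2(x,e)$ are equal to $\pm\eta^1(x)$, which settles $n=2$. Let $n\ge3$ and take a word containing a unit. By induction, the only terms of $\lambda^n$ which can be non-zero are products of a unit with a value of $\eta^{n-1}$. They lie in the image of $h$, so they are killed by $p$ and by $h$.

When one factor is a DG-category we make a different choice, and let $\A\otimes\B$ be the usual product. If $\B$ is DG, we obtain $\eta$ by lifting $\alpha\otimes\Id$ along the trivial fibration $\Id\otimes\varepsilon$. If only $\A$ is DG, we proceed symmetrically. Then
\begin{align}\label{normal}
(\Id\otimes\varepsilon)\eta\sim_1\alpha\otimes\Id\ \text{ if $\B$ is DG},\qquad(\varepsilon\otimes\Id)\eta\sim_1\Id\otimes\alpha\ \text{ if $\A$ is DG}.
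\end{align}
If both factors are DG, the second relation follows from Lemma \ref{cancel}, because its two sides have the same linear part and the same composite with $\Id\otimes\varepsilon$.

By Lemma \ref{cancel}, any two choices of $(\A\otimes\B,\eta)$ are related by an isomorphism whose linear part is the identity.

\begin{defn}
Let $\varphi:\A\to\D$ and $\psi:\B\to\D'$ be functors with values in DG-categories. We put
$$\varphi*\psi:=(\tilde\varphi\otimes\tilde\psi)\,\eta:\A\otimes\B\to\D\otimes\D'.$$
\end{defn}

Note that $\eta=\alpha*\alpha$ and $|\varphi*\psi|=|\varphi|\otimes|\psi|$. In particular, if $\varphi$ and $\psi$ are trivial cofibrations, then so is $\varphi*\psi$.

\begin{lem}\label{pairing}
\leavevmode
\begin{itemize}
\item[1.] For DG-functors $g$ and $g'$ we have $(g\varphi)*(g'\psi)=(g\otimes g')(\varphi*\psi)$.
\item[2.] If $\varphi\sim_1\varphi'$ and $\psi\sim_1\psi'$, then $\varphi*\psi\sim_1\varphi'*\psi'$. The same holds for $\sim$.
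\end{itemize}
\end{lem}

\begin{proof}
The first item is clear. The functor $\alpha\otimes\Id:\A\otimes U\B\to U\A\otimes U\B$ is a trivial cofibration. By Lemma \ref{cancel} there is an $\eta'$ with $\eta\sim_1(\alpha\otimes\Id)\eta'$. Hence $\varphi*\psi\sim_1(\varphi\otimes\tilde\psi)\eta'$, where $\varphi\otimes\tilde\psi$ is the usual product. By Lemma \ref{congruence} the class of the right hand side depends only on the class of $\varphi$. The same argument applies to the second variable, and to $\sim$.
\end{proof}

\section{Tensor product of two \Ain-functors}

\begin{defn}
Let $F:\A\to\A'$ and $G:\B\to\B'$ be functors. We define $F\otimes G:\A\otimes\B\to\A'\otimes\B'$ by the conditions
$$|F\otimes G|=|F|\otimes|G|,\qquad\eta\,(F\otimes G)\sim_1(\alpha F)*(\alpha G).$$
\end{defn}

By Lemma \ref{cancel} this functor exists and is unique up to $\sim_1$. By Lemma \ref{pairing} its class depends only on the classes of $F$ and $G$. Composing with $\tilde\varphi\otimes\tilde\psi$, we get
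\begin{align}\label{key}
(\varphi*\psi)(F\otimes G)\sim_1(\varphi F)*(\psi G)
\end{align}
for all functors $\varphi$ and $\psi$ from $\A'$ and $\B'$ to DG-categories.

\begin{thm}\label{monoidal}
Let $\star\in\{\nun,\un,\su\}$. The category $(\aCat^\star/_{\sim_1},\otimes,R)$ is symmetric monoidal. Its tensor product extends the usual products, and the forgetful functor to DG-quivers is strict symmetric monoidal.
\end{thm}

\begin{proof}
We repeatedly cancel trivial cofibrations on the left, which is allowed by Lemma \ref{cancel}.

\emph{Functoriality.} We have $\Id\otimes\Id\sim_1\Id$ by definition. By (\ref{key}),
$$\eta(F\otimes G)(F'\otimes G')\sim_1(\alpha FF')*(\alpha GG')\sim_1\eta(FF'\otimes GG').$$

\emph{The usual products.} Let $g$ be a DG-functor between DG-categories. By (\ref{normal}) we have $\alpha*\Id\sim_1\alpha\otimes\Id$. Thus
$$(\alpha\otimes\Id)(F\otimes g)\sim_1(\alpha F)*g=(UF\otimes g)(\alpha*\Id)\sim_1(UF\otimes g)(\alpha\otimes\Id).$$
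The last term is the composite of $\alpha\otimes\Id$ with the functor (\ref{mixedfun}). So $F\otimes g$ is represented by (\ref{mixedfun}). The case of $g\otimes F$ is symmetric.

\emph{The constraints.} Let $a^{\DG}$, $s^{\DG}$, $l^{\DG}$ and $r^{\DG}$ be the associator, the symmetry and the unitors of DG-categories. By Lemma \ref{cancel} there are functors $a$, $s$, $l$, $r$, whose linear parts are the constraints of DG-quivers, such that
\begin{align}\label{constraints}
\begin{aligned}
(\varphi*(\psi*\chi))\,a&\sim_1a^{\DG}((\varphi*\psi)*\chi),&\qquad\varphi\,l&\sim_1l^{\DG}(\Id_R*\varphi),\\
(\psi*\varphi)\,s&\sim_1s^{\DG}(\varphi*\psi),&\varphi\,r&\sim_1r^{\DG}(\varphi*\Id_R)
\end{aligned}
\end{align}
when $\varphi$, $\psi$ and $\chi$ are the functors $\alpha$. They are isomorphisms, since their linear parts are. Composing with tensor products of $\tilde\varphi$, $\tilde\psi$, $\tilde\chi$ and using Lemma \ref{pairing}, we see that (\ref{constraints}) holds for all functors $\varphi$, $\psi$, $\chi$ with values in DG-categories.

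\emph{Naturality.} By (\ref{key}) and (\ref{constraints}),
\begin{align*}
(\alpha*(\alpha*\alpha))\,a\,((F\otimes G)\otimes H)&\sim_1a^{\DG}((\alpha F*\alpha G)*\alpha H)\\
&\sim_1(\alpha F*(\alpha G*\alpha H))\,a\\
&\sim_1(\alpha*(\alpha*\alpha))\,(F\otimes(G\otimes H))\,a.
\end{align*}
So $a$ is natural. The same computation applies to $s$, $l$ and $r$.

\emph{Coherence.} Let $\X$ be a bracketed product of categories $\A_i$ and of copies of the unit $R$. Let $\varphi_\X$ be the corresponding $*$-product of the functors $\alpha_{\A_i}$ and $\Id_R$. It is a trivial cofibration. Let $c:\X\to\X'$ be a composite of tensor products of constraints and identities. Induction on $c$, using (\ref{key}), (\ref{constraints}) and Lemma \ref{pairing}, gives
$$\varphi_{\X'}\,c\sim_1c^{\DG}\varphi_\X,$$
where $c^{\DG}$ is the same composite for DG-categories. The two sides of the pentagon, of the triangle, of the hexagon and of the equation $s^2=\Id$ have the same $c^{\DG}$. Cancelling $\varphi_{\X'}$ concludes the proof.
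\end{proof}

\begin{rem}\label{compare}
By Lemma \ref{pairing} the product also respects $\sim$, so the structure descends to $\aCat^\star/_\sim$. In \cite{Orn} the product of two non unital or unital functors is $\Xi\,(UF\otimes UG)\,\eta$, where $\eta\,\Xi\sim\Id$. Composing with $\eta$ shows that it is homotopic to our $F\otimes G$.
\end{rem}

\begin{rem}
Over a field, cohomologically unital and unital \Ain-categories are the same. Over a general ring the case $\star=\cu$ has to be left out. Take $R=\mathbb Z$, and let $\A$ be the acyclic complex $\mathbb Z\xrightarrow{2}\mathbb Z\to\mathbb Z/2$ with zero product. Then $\A$ is cohomologically unital, but the cohomology of $\A\otimes\mathbb Z/2$ is non-zero and has zero product.
\end{rem}

\section{The interchange law}

\begin{thm}\label{optimal}
Let $\star\in\{\nun,\un,\su\}$. Let $\equiv$ be the smallest congruence on $\aCat^\star$ such that
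$$(F\otimes\Id)(\Id\otimes G)\equiv(\Id\otimes G)(F\otimes\Id)$$
for all \Ain-functors $F$ and $G$ between DG-categories, the products being the usual ones. Then $\equiv$ is equal to $\sim_1$. Hence $\sim_1$ is contained in every congruence modulo which the usual products extend to a bifunctor.
\end{thm}

For each DG-category $\A$ we construct one instance of the interchange law from which all flat homotopies with source $\A$ can be recovered.

Let $\A^+$ be $\A$ if $\star=\su$, and $\A$ with strict units adjoined otherwise. Let $\bar\A$ be the quotient of $\A^+$ by the span of its strict units. The noncommutative forms \cite{CQ} are the DG-bimodules
$$\Omega^n=\A^+\otimes\bar\A^{\otimes n},\qquad a_0\,\delta a_1\cdots\delta a_n:=a_0\otimes a_1\otimes\cdots\otimes a_n,$$
with tensor products taken over the objects. The grading and the differential are those induced by $\A$. The associative products $\Omega^m\otimes\Omega^n\to\Omega^{m+n}$ are determined by the Leibniz rule for $\delta:\A\to\Omega^1$. Thus $\delta$ is a closed derivation of degree zero, and it is normalized.

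\begin{lem}\label{universal}
For every DG-category $\A$ there are a DG-category $\X$, two functors $j\equiv j':\A\to\X$, a DG-functor $\pi:\X\to\A$ and a normalized map of graded quivers $\lambda:\X\to\Omega^2$ of degree one, all equal to the identity on objects, such that:
\begin{itemize}
\item[1.] $\pi j=\pi j'=\Id_\A$;
\item[2.] $\lambda j^n=0$ for all $n\geq1$;
\item[3.] $\lambda(j')^1=0$ and $\lambda(j')^2(a_1,a_2)=\pm\delta a_1\delta a_2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K$ be the contractible complex with basis $c'$ and $c=dc'$, where $c$ has degree zero. Consider the truncated tensor algebras
$$\C=R\oplus K,\qquad\C'=R\oplus K\oplus K^{\otimes2}.$$
The projection $\C'\to\C$ is a trivial fibration. By Lemma \ref{lift} it has a strictly unital section $G:\C\to\C'$ whose linear part is the inclusion. Note that $c^2=0$ in $\C$, while $c^2=c\otimes c$ in $\C'$.

Put $N=\Omega^1\otimes K$ and $M=\Omega^2\otimes K^{\otimes2}$. These are contractible $\A$-bimodules, and the product of forms gives a bimodule map $N\otimes_{\A^+}N\to M$. Consider the split square-zero extensions of $\A$
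$$\D=\A\oplus N,\qquad\D'=\A\oplus N\oplus M[1].$$
The map $(a+n,a'+n')\mapsto nn'$ is a chain map and a normalized Hochschild $2$-cocycle of $\D$ with values in $M$. So it is, up to sign, the second component of a functor $F:\D\to\D'$, where $F^1$ is the inclusion and $F^n=0$ for $n\ge3$.

Since $\delta$ is a derivation, we have a DG-functor
$$j_0:\A\to\D\otimes\C,\qquad a\mapsto a\otimes1+(\delta a\otimes c)\otimes c.$$
We put $\X=\D'\otimes\C'$ and
$$j=(\Id\otimes G)(F\otimes\Id)j_0,\qquad j'=(F\otimes\Id)(\Id\otimes G)j_0,$$
so that $j\equiv j'$. Let $\pi$ be the tensor product of the projections $\D'\to\A$ and $\C'\to R$. Then 1.\ holds. The projections to $\A$ have contractible kernels, so all these categories and functors are unital when $\star=\un$. Let $\lambda$ extract the coefficient of $(c\otimes c)\otimes c^2$ in the summand $M[1]\otimes K^{\otimes2}$ of $\X$.

The component $F^2$ vanishes unless both of its entries come from $N$, and $c^2=0$ in $\C$. Hence $(F\otimes\Id)j_0$ is strict, with values in $\D\otimes\C$. So all the components of $j$ take values in $\D\otimes\C'$, which gives 2. The linear part of $j'$ is that of $j$. By (\ref{mixedfun}), the component of $(j')^2(a_1,a_2)$ in $M[1]\otimes\C'$ is
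$$\pm F^2(\delta a_1\otimes c,\delta a_2\otimes c)\otimes c^2=\pm(\delta a_1\delta a_2\otimes c\otimes c)\otimes c^2.$$
This gives 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
A bifunctor satisfies the interchange law. So the last assertion follows from the first, and $\equiv$ is contained in $\sim_1$ by Theorem \ref{monoidal}.

Conversely, let $F_0,F_1:\A\to\B$ be joined by a flat homotopy with edge component $T$. Let $r$ be a left inverse of $\alpha:\A\to U\A$. Then $F_0r\sim_1F_1r$, and $F_0r\equiv F_1r$ implies $F_0\equiv F_1$. So we may assume that $\A$ is a DG-category, and we take the data of Lemma \ref{universal}.

We claim that there is a normalized map $S:\Bc\X\to\B[1]$ of degree $-1$ with
\begin{align}\label{solve}
S\,\widehat{j}=0,\qquad S\,\widehat{j'}=T.
\end{align}
We look for it in the form
$$S(x_1|\cdots|x_k)=\sigma_{k+1}\big(\lambda(x_1)\,\delta\pi(x_2)\cdots\delta\pi(x_k)\big),$$
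where $\sigma_n:\Omega^n\to\B[1]$, for $n\geq2$, are homogeneous maps of quivers which agree with $F_0$ on objects. Every such $S$ is normalized, and it satisfies $S\,\widehat j=0$ by item 2.\ of the lemma. By items 1.\ and 3., the map $S\,\widehat{j'}$ vanishes on words of length one, as $T$ does. For $n\ge2$ the same items give
$$S\,\widehat{j'}(a_1|\cdots|a_n)=\pm\sigma_n(\delta a_1\cdots\delta a_n)+(\text{terms involving only }\sigma_2,\dots,\sigma_{n-1}).$$

Arguing by induction on $n$, it remains to solve $\sigma_n(\delta a_1\cdots\delta a_n)=\tau(a_1,\dots,a_n)$ for a given normalized map $\tau$. If $\star\neq\su$ this is possible because $1\otimes\A^{\otimes n}$ is a direct summand of $\Omega^n$. If $\star=\su$ we take
$$\sigma_n(a_0\,\delta a_1\cdots\delta a_n)=\pm m^2\big(F_0^1(a_0),\tau(a_1,\dots,a_n)\big).$$
This proves the claim.

By property H there is a homotopy with edge component $S$ from $F_0\pi$ to some functor $E:\X\to\B$. Compose it with $j$ and with $j'$. We get two homotopies starting at $F_0$, and by (\ref{solve}) their edge components are $0$ and $T$. The uniqueness in property H gives $Ej=F_0$ and $Ej'=F_1$. Since $j\equiv j'$, we conclude that $F_0\equiv F_1$.
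\end{proof}

\section{Internal Homs}

In this section $R\neq0$ and $\star\in\{\nun,\cu,\un,\su\}$. We prove the following.

\begin{thm}\label{notclosed}
Let $(\boxtimes,\I)$ be a monoidal structure on $\aCat^\star$ such that $R$ is a retract of $\I$. Then there is a $\B$ such that $-\boxtimes\B$ has no right adjoint.
\end{thm}

Reversing the product gives the same statement for $\B\boxtimes-$. The only self-equivalence of $R$ is the identity, so the hypothesis holds whenever $\I$ is weakly equivalent to $R$.

We first show that a right adjoint forces an identity among functions on bar constructions. Then we exhibit a word of length four on which this identity fails. The argument uses morphisms of positive degree in an essential way.

\subsection{Functions on the bar construction}
Let $\mathcal O^d(\X)$ be the module of normalized linear forms of degree $d$ on $\bigoplus_{x,x'}\Bc\X(x,x')$. With the product dual to deconcatenation, $\mathcal O(\X)$ is a graded algebra without unit, contravariant in $\X$. If $\star\ne\su$ it is a DG-algebra, with the differential dual to $b$.

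Let $K_d$ be the complex with basis $c'$ and $c=m^1(c')$, where $c$ has degree $-d$ in $K_d[1]$. We give it the zero product. Lemma \ref{free}, applied to the coefficient of $c$, gives natural bijections
\begin{align}\label{represent}
\begin{aligned}
\aCat^\star(\X,K_d)&\cong\mathcal O^d(\X)\qquad(\star\neq\su),\\
\aCat^{\su}(\X,R\oplus K_d)&\cong\aCat^{\su}(\X,R)\times\mathcal O^d(\X).
\end{aligned}
\end{align}
In the first line $K_d$ is unital, and so is every functor to it, because $K_d$ is contractible.

A \emph{test category} is an object of $\aCat^\star$, together with an augmentation $\X\to R$ if $\star=\su$. Morphisms of test categories preserve the augmentations. Let $\mathcal K_k$ be $K_0^{\oplus k}$ if $\star\ne\su$, and $R\oplus K_0^{\oplus k}$ if $\star=\su$. Among test categories it represents $\mathcal O^0(-)^k$. The universal elements $\xi_1,\dots,\xi_k$ are dual to the cycles $c_1,\dots,c_k$. Let $\mathcal V_k\subset\mathcal K_k$ be the subalgebra spanned by the $c_i$, and by the unit if $\star=\su$.

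We call $x\in\mathcal O^0(\X)$ \emph{closed} if the corresponding morphism $\X\to\mathcal K_1$ factors through $\mathcal V_1$. For $\star\ne\su$ this means $dx=0$.

\begin{lem}\label{cyclic}
Let $L$ be an endofunctor of $\aCat^\star$ which has a right adjoint, and let $p:L\to\Id$ be a natural transformation. Let
$$\beta:\mathcal O^0(\X)\times\mathcal O^0(\X)\to\mathcal O^0(L\X)$$
be biadditive and natural in the test category $\X$. Then, for all closed $x$, $y$ and $z$,
$$\gamma(x,y,z):=\sum_{\mathrm{cyclic}}\big(\beta(x,yz)-\beta(xy,z)\big)=0.$$
\end{lem}

\begin{proof}
Let $\E$ be the image of $\mathcal K_1$ under the right adjoint. If $\star=\su$, we augment $L\X$ by means of $p$. An element $\varphi\in\mathcal O^0(L\X)$ gives a functor $L\X\to\mathcal K_1$, and hence a functor $\varphi^\sharp:\X\to\E$. The assignment $\varphi\mapsto\varphi^\sharp$ is injective and natural in $\X$.

By (\ref{represent}) and the Yoneda lemma, the sum and the negative in $\mathcal O^0$ are induced by functors $\mathcal K_1\times\mathcal K_1\to\mathcal K_1$ and $\mathcal K_1\to\mathcal K_1$. If $\star=\su$, the sum retains the first of the two augmentations. A right adjoint preserves products, so there are functors $\mu:\E\times\E\to\E$ and $\nu:\E\to\E$ with
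$$(\varphi+\psi)^\sharp=\mu\cdot(\varphi^\sharp,\psi^\sharp),\qquad(-\varphi)^\sharp=\nu\cdot\varphi^\sharp.$$

Call $\varphi\in\mathcal O^0(L\mathcal K_k)$ \emph{reduced} if its restriction to $L\mathcal K_0$ is zero. For reduced $\varphi$, the functor $\varphi^\sharp$ sends the unique object to an object $o$ which does not depend on $\varphi$ or $k$. We record the restriction of $\varphi^\sharp$ to $\mathcal V_k$ as a power series in noncommuting variables, with coefficients in $\E(o,o)[1]$:
$$\langle\varphi\rangle=\sum_{n\ge1}\ \sum_{i_1,\dots,i_n}(\varphi^\sharp)^n(c_{i_1}|\cdots|c_{i_n})\;t_{i_1}\cdots t_{i_n}.$$
We denote its part of degree $n$ by $\langle\varphi\rangle_n$. We have $\langle0\rangle=0$, since $0^\sharp$ factors through $\mathcal K_0$. These series have two properties.
\begin{itemize}
\item[a.] Let $u_1,\dots,u_m$ be noncommutative polynomials in $k$ variables without constant term. Let $u:\mathcal K_k\to\mathcal K_m$ correspond to the elements $u_i(\xi_1,\dots,\xi_k)$. Then $\langle(Lu)^*\varphi\rangle=\langle\varphi\rangle(u_1,\dots,u_m)$.
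\item[b.] If $\langle\varphi\rangle$ and $\langle\psi\rangle$ have no terms of degree $<n$, then neither has $\langle\varphi\pm\psi\rangle$, and $\langle\varphi\pm\psi\rangle_n=\langle\varphi\rangle_n\pm\langle\psi\rangle_n$.
\end{itemize}
To prove a., note that all the operations vanish on words in the $c_i$. So the coefficients of the $u_i$ define a functor $\mathcal V_k\to\mathcal V_m$. It is the restriction of $u$, by the universal property of $\mathcal K_m$. Now a.\ is the formula for the composition of functors. To prove b., the same formula shows that $\langle\varphi+\psi\rangle$ and $\langle-\psi\rangle$ have no terms of degree $<n$, and that
$$\langle\varphi+\psi\rangle_n=\mu^1(\langle\varphi\rangle_n,0)+\mu^1(0,\langle\psi\rangle_n).$$
Taking $\psi=0$, and then $\varphi=0$, identifies the two summands with $\langle\varphi\rangle_n$ and $\langle\psi\rangle_n$. The case of a difference follows from $\psi+(-\psi)=0$.

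We have $\beta(\xi_1,0)=\beta(0,\xi_2)=0$. So $\beta(\xi_1,\xi_2)$ is reduced, and by a.\ each monomial of its series contains both variables:
$$\langle\beta(\xi_1,\xi_2)\rangle=v\,t_1t_2+v'\,t_2t_1+(\text{terms of degree}\ge3).$$
Put $\Gamma=\langle\gamma(\xi_1,\xi_2,\xi_3)\rangle$. By a.\ and b., it has no terms of degree $<3$, and
$$\Gamma_3=\sum_{\mathrm{cyclic}}\big(v\,t_1t_2t_3+v'\,t_2t_3t_1-v\,t_1t_2t_3-v'\,t_3t_1t_2\big)=0.$$

Suppose that $\Gamma\neq0$, and let $\Gamma_n$ be its lowest non-zero part. Since $\gamma$ is additive in each variable, a.\ and b.\ give
$$\Gamma_n(t_1+t_4,t_2,t_3)=\Gamma_n(t_1,t_2,t_3)+\Gamma_n(t_4,t_2,t_3).$$
A monomial of $\Gamma_n$ without $t_1$ appears once on the left and twice on the right, so its coefficient is zero. A monomial containing $t_1$ at least twice produces, with the same coefficient, a monomial on the left which contains both $t_1$ and $t_4$. So its coefficient is zero too. Thus $t_1$ occurs exactly once in each monomial of $\Gamma_n$, and the same holds for $t_2$ and $t_3$. Hence $n=3$, which is a contradiction.

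So $\Gamma=0$, that is, the functors $\gamma(\xi_1,\xi_2,\xi_3)^\sharp$ and $0^\sharp$ agree on $\mathcal V_3$. If $x$, $y$, $z$ are closed, the corresponding morphism $\X\to\mathcal K_3$ factors through $\mathcal V_3$. Therefore $\gamma(x,y,z)^\sharp=0^\sharp$.
\end{proof}

\subsection{Proof of Theorem \ref{notclosed}}
Fix functors $\iota:R\to\I$ and $\rho:\I\to R$ with $\rho\iota=\Id$. In each case below we choose $\B$ together with functors $s:\I\to\B$ and $p:\B\to\I$ such that $ps=\Id$. We put $L=-\boxtimes\B$, and we suppose that $L$ has a right adjoint.

Using the unitors, we identify $L\I$ with $\B$. We also get natural transformations $s:\X\to L\X$ and $p:L\X\to\X$ with $ps=\Id$. For $\X=\I$ they are the given functors, because the two unitors agree on $\I\boxtimes\I$.

\medskip\noindent\emph{The case $\star\neq\su$.}
Take $\B=\I\times\I$, with the diagonal $s$ and the two projections $p$ and $q$. We apply Lemma \ref{cyclic} to $\beta(x,y)=p^*x\cdot q^*y$. It gives, for closed $x$, $y$, $z$,
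\begin{align}\label{first}
\sum_{\mathrm{cyclic}}p^*x\cdot(q^*y-p^*y)\cdot q^*z=0.
\end{align}
Let $\X=K_1\times K_{-2}\times K_{-1}\times K_{-1}$. Denote by $c'_i,c_i$ the basis of the $i$-th factor, and by $\zeta_i$ the form dual to $c_i$. Then $d\zeta_i$ is dual to $c'_i$, up to sign. The elements
$$x=d\zeta_3,\qquad y=d(\zeta_2\zeta_1),\qquad z=d\zeta_4$$
are closed of degree zero. The form $y$ vanishes on words of length one, and $y(c'_2|c_1)=\pm1$.

By (\ref{represent}) there is a functor $g_0:R\to\X$ with $g_0^1(1)=c_1$. Put $g=g_0\rho$, and let $e$ be the image of $(\iota^1(1),0)$ under the linear part of $Lg:\B\to L\X$. By naturality, $e$ is an endomorphism of the object in the image of $s:\X\to L\X$, and $p^1(e)=c_1$, $q^1(e)=0$. We evaluate (\ref{first}) on the word
$$s^1(c'_3)\,\big|\,s^1(c'_2)\,\big|\,e\,\big|\,s^1(c'_4).$$
In each summand the factor containing $y$ must take two letters, and the other two factors one letter each. So only the linear parts of $p$ and $q$ contribute. The summand displayed in (\ref{first}) gives $\pm1$. The other two vanish, because $x(c'_4)=0$ and $z(c'_3)=0$. This is a contradiction.

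\medskip\noindent\emph{The case $\star=\su$.}
Take the usual product $\B=\I\otimes\mathcal V_1$, where $\mathcal V_1=R\oplus Rc$. Let $s$ and $p$ be induced by the unit and the augmentation of $\mathcal V_1$. For a test category $\X$ with augmentation $\epsilon$, let $w\in\mathcal O^0(L\X)$ be the pullback of the form dual to $c$ along
$$L\X\xrightarrow{\ L(\iota\epsilon)\ }\B\xrightarrow{\ \rho\otimes\Id\ }\mathcal V_1.$$
We apply Lemma \ref{cyclic} to $\beta(x,y)=p^*x\cdot w\cdot p^*y$. It gives, for closed $x$, $y$, $z$,
\begin{align}\label{second}
\sum_{\mathrm{cyclic}}\big(p^*x\cdot w\cdot p^*y\cdot p^*z-p^*x\cdot p^*y\cdot w\cdot p^*z\big)=0.
\end{align}
Let $\X=\mathcal V_3$, and let $x$, $y$, $z$ be dual to $c_1$, $c_2$, $c_3$. They are closed. Let $g:\I\to\X$ be $\rho$ followed by the unit, and let $e$ be the image of $\iota^1(1)\otimes c$ under the linear part of $Lg$. As before, $e$ is an endomorphism of the object in the image of $s$. By naturality, $p^1(e)=0$ and $w(s^1(c_i))=0$. Hence the value of (\ref{second}) on the word
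$$s^1(c_1)\,\big|\,e\,\big|\,s^1(c_2)\,\big|\,s^1(c_3)$$
is $w(e)$. It remains to see that $w(e)\neq0$. If $\I=R$ it is equal to $1$.

In general, let $\theta=(\iota\rho)\boxtimes-$, regarded as a natural endomorphism of the identity of $\aCat^{\su}$. Then $L(\iota\epsilon)\cdot Lg=\theta_\B$. For degree reasons $\theta^1_{\mathcal V_1}(c)=\kappa c$ with $\kappa\in R$. Naturality along $\iota\otimes\Id:\mathcal V_1\to\B$ gives $w(e)=\kappa$. Now embed $\mathcal V_1$ in the graded algebra $\mathrm{End}(R\oplus R[1])$, so that $cc^*+c^*c=1$ for some element $c^*$. This algebra has zero differential, so $\theta^1$ acts on it as a unital algebra endomorphism. It sends $c$ to $\kappa c$. Therefore $\kappa\neq0$, and we have a contradiction. \qed

\end{document}
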